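\documentclass[seceq]{ptptex}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\beq}{\begin{eqnarray}}
\newcommand{\eeq}{\end{eqnarray}}

\title{
Low Mass Scalar Mesons as Stable States\\ of the Screening Spectrum of QCD%
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\inst{}

\abst{
We show that the $\sigma$ meson is an isolated pole of the static
$\bar qq$ propagator, with $m_\pi<m_\sigma<2m_\pi$, at every temperature
$0<T<T_c$ if the quarks are light enough. Its mass and residue are obtained
in closed form, and the pole belongs entirely to the disconnected diagram.
The $\kappa$ is also a pole. A new correlation inequality extends the existence
of the $\sigma$ pole to the O(4) critical region without any expansion.
}

\begin{document}
\maketitle

\section{Introduction; status of the low-lying scalar mesons}

Whether the chiral partner of the pion is a particle in its own right is an
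old question. Kunihiro\cite{kuni} reported that a full QCD
simulation\cite{SCALAR} suggests a light $\sigma$, dominated by the
disconnected diagram, with $m_\pi<m_\sigma<m_\rho$ after a naive chiral
extrapolation. No light $\kappa$ was found in the quenched approximation.
Such simulations measure the decay rate of a Euclidean propagator, and leave
open whether this rate belongs to a particle or to the two-pion continuum.

Our present knowledge is as follows:
(i)~At $T=0$ the $\sigma$ and the $\kappa$ are established as resonances on
the second sheet\cite{poles}. The Euclidean propagator has no $\sigma$ pole
for light quarks; a bound $\sigma$ is found only for heavy pions, such as
$m_\pi=391$ MeV\cite{hadspec}.
(ii)~At $T>0$ the measured quantities are the screening masses, i.e., the
spatial decay rates of the static propagators. Simulations of the $\sigma$
channel are still exploratory\cite{date}, and the two-pion continuum is
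expected to lie below the $\sigma$ at low temperature\cite{detar}.
In real time, models give a two-pion bound state once the temperature is high
enough\cite{hidaka}.
(iii)~In the three-dimensional O(4) model of the chiral transition, the
relation $G_\sigma\propto G_\pi^2$ between the propagators\cite{PP} has led to
the expectation $m_\sigma=2m_\pi$ below $T_c$\cite{engels}, which describes a
branch point. The inequalities of Dunlop and Newman\cite{DN} bound the decay
rate by $2m_\pi$ but do not require a pole. Simulations give
$m_\sigma/m_\pi=1.99(1)$ at $T_c$ and could not determine $m_\sigma$ deeper in
the broken phase\cite{engels}.

The idea of this paper is to regard one spatial direction as the time.
Screening masses are then the masses of a $(2+1)$-dimensional theory, in which
an arbitrarily weak attraction binds. This mechanism is known for
non-relativistic particles with one compact dimension\cite{squeeze} and for
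the broken phase of the Ising model\cite{ising}. We show that chiral symmetry
makes it operate in the scalar channels of QCD. All masses below are screening
masses unless stated otherwise, and we often write $m$ for $m_\pi$.

We assume throughout that the static theory has the usual particle structure:
the pion is its lightest particle and an isolated pole, and the
two-particle-irreducible kernels have no branch point at threshold.
For $0<T<T_c$ the pions are taken to be the only massless modes of the chiral
limit. Let $f_s(T)$ be their spatial decay constant in that limit, and put
$F^2=f_s^2/T$. Our results are the following.

(1)~At fixed $0<T<T_c$ and small light-quark mass $m_q$, the $\sigma$ is an
isolated pole at
\beq
m_\sigma=2m_\pi-4m_\pi\exp\left[-\frac{32\pi F^2}{7m_\pi}-\frac{12}{7}
+O(m_\pi\ln m_\pi)\right].
\label{main}
\eeq
It lies strictly below every state of the $\rho$ channel and is absent from
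the connected diagram.

(2)~In the same regime the $\kappa$ is an isolated pole below $m_K+m_\pi$.

(3)~If the transition is in the O(4) class, the $\sigma$ is a pole with
$m_\sigma\le 2m_\pi$ at every point of the scaling region with $m_q>0$ and
$\partial m_\pi/\partial m_q\ne0$. Equality is possible only if the $\sigma$
also decouples exactly from two pions.

\section{Low-lying scalar mesons near the chiral limit}

\subsection{The two-pion threshold}

For a total three-momentum $P$ with $s=-P^2$, the two-pion loop is
\beq
B(s)=\int\!\frac{d^3k}{(2\pi)^3}\frac{1}{D_1D_2}
=\frac{1}{8\pi\sqrt s}\ln\frac{2m+\sqrt s}{2m-\sqrt s},
\label{B}
\eeq
where $D_1=k^2+m^2$ and $D_2=(P-k)^2+m^2$. It diverges at $s=4m^2$.

Let ${\cal M}$ be the $I=0$ S-wave amplitude and
$\Gamma=\la0|\bar qq|\pi\pi\ra$ the scalar form factor. Elastic unitarity
gives ${\rm Im}\,{\cal M}^{-1}=-\frac12{\rm Im}\,B$ and shows that
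$\Gamma/{\cal M}$ has no two-pion cut. Hence
\beq
{\cal M}=\frac{V}{1-\frac12VB},\qquad
\Gamma=\frac{\Gamma_0}{1-\frac12VB},
\label{thr}
\eeq
with $V(s)$ and $\Gamma_0(s)$ meromorphic near $s=4m^2$. This is the exact
threshold structure of a massive $(2+1)$-dimensional theory\cite{BI}.
Since $V$ contains no threshold logarithm, it can be computed in the ordinary
chiral expansion, even where that expansion fails for ${\cal M}$.

\subsection{The $\sigma$ meson}

When $m_\pi$ is small compared with $F^2$, $T$ and the other screening masses,
the static pions are described by\cite{HL}
\beq
{\cal L}=\frac{F^2}{2}(\partial_i n)^2-F^2M^2n_0,\qquad
n=\left(\sqrt{1-\pi^2/F^2},\ \pi^a/F\right).
\eeq
Here $F^2M^2=m_q\Sigma/T$, and $\Sigma$ is the modulus of
$\la\bar uu+\bar dd\ra$ in the chiral limit at temperature $T$.
Each loop costs a factor $m/F^2$, while the four-derivative terms are of
relative order $m^2$. The one-loop amplitude therefore has no unknown constant.

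With ${\cal D}=-\partial^2+M^2$, the interactions that we need are
\beq
{\cal L}_4=\frac{1}{8F^2}\,\pi^2\,{\cal D}\,\pi^2,\qquad
{\cal L}_6=\frac{1}{16F^4}\,(\pi^2)^2\,{\cal D}\,\pi^2 .
\eeq
Write the amplitude for $ab\to cd$ as $\delta_{ab}\delta_{cd}A(s,t,u)$ plus
its two crossed terms. The vertex from ${\cal L}_4$ is $A=(s-M^2)/F^2$, also
off shell. In dimensional regularization the tadpole is $\Delta=-m/4\pi$, and
the inverse pion propagator is $p^2(1+\Delta/F^2)+M^2(1+3\Delta/2F^2)$. Thus
\beq
Z=1-\frac{\Delta}{F^2},\qquad m^2=M^2\left(1+\frac{\Delta}{2F^2}\right).
\label{mass}
\eeq
The tadpole of ${\cal L}_6$, the factor $Z^2$ and the replacement of $M$ by $m$
contribute to $F^4A$, in this order,
\beq
\left[5(s-m^2)+\frac52m^2\right]\Delta-2(s-m^2)\Delta+\frac12m^2\Delta
=3s\Delta .
\label{tad}
\eeq

For the $s$-channel bubble put $k=P/2+\ell$, $p_a=P/2+q$ and $p_c=P/2+q'$, so
that $q\cdot P=q'\cdot P=0$ and $4q\cdot q'=t-u$. The three isospin structures
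of the first vertex, multiplied by $F^2$, have the coefficients $s-m^2$ and
$w-\bar D\pm2\ell\cdot q$, where $w=m^2-s/2$ and $\bar D=(D_1+D_2)/2$.
The second vertex has $q'$ in place of $q$. Integration against $1/D_1D_2$ gives
\beq
&&1\to B,\qquad \bar D\to\Delta,\qquad \bar D^2\to-\frac{s\Delta}{2},
\nonumber\\
&&(\ell\cdot q)(\ell\cdot q')\to\frac{q\cdot q'}{d-1}
\left[\frac{s-4m^2}{4}B+\frac{\Delta}{2}\right],
\eeq
with $d=3$, and the terms odd in $\ell$ vanish. Including the symmetry factor
$1/2$, the coefficient of $\delta_{ab}\delta_{cd}/F^4$ is
\beq
\frac32(s-m^2)^2B+2(s-m^2)(wB-\Delta).
\label{bub1}
\eeq
The coefficient of $\delta_{ac}\delta_{bd}/F^4$ is
\beq
w^2B+\left(\frac s2-2m^2\right)\Delta
+\frac{t-u}{8}\left[(s-4m^2)B+2\Delta\right].
\label{bub2}
\eeq
Adding (\ref{tad}), (\ref{bub1}) and the two crossed versions of
(\ref{bub2}), we obtain
\beq
A&=&\frac{s-m^2}{F^2}+\frac1{F^4}\bigg\{\left(\frac{5s}{4}-m^2\right)\Delta
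+\frac{s^2-m^4}{2}B(s)\nonumber\\
&&\qquad\qquad\qquad+\,U(t,u)B(t)+U(u,t)B(u)\bigg\},
\label{amp}
\eeq
where $U(t,u)=\frac14(t-2m^2)^2+\frac18(s-u)(t-4m^2)$.
As a check, the same steps at $d=4$ reproduce the loop functions and the
chiral logarithms of Gasser and Leutwyler\cite{GL}.

The isoscalar amplitude is $3A(s,t,u)+A(t,s,u)+A(u,t,s)$. We use
$B(0)=1/8\pi m$ and $\Delta=-2m^2B(0)$, and drop the terms that vanish at
threshold. The curly bracket in (\ref{amp}) is then
$m^4[\frac{15}{2}B(s)-10B(0)]$ for $A(s,t,u)$, and $m^4[B(s)+\frac92B(0)]$ for
each of the other two terms. Therefore
\beq
{\cal M}=\frac{7m^2}{F^2}+\frac{m^4}{F^4}\left[\frac{49}{2}B(s)-21B(0)\right].
\eeq
The coefficient of $B(s)$ is the one required by (\ref{thr}), and we read off
\beq
\frac{1}{V(4m^2)}=\frac{F^2}{7m^2}+\frac{3}{56\pi m}+O(\ln m).
\label{V}
\eeq
The remainder comes from two loops and from the four-derivative terms.

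Near threshold $1/V\simeq F^2/(2s-m^2)$ is positive and decreasing, while $B$
increases to infinity. The denominator in (\ref{thr}) thus has exactly one
zero there, and it is simple. For $\sqrt s=2m-E$ and $E\ll m$ we have
$B=(16\pi m)^{-1}\ln(4m/E)$, so the condition $B=2/V$ reads
\beq
\ln\frac{4m}{E}=\frac{32\pi F^2}{7m}+\frac{12}{7}+O(m\ln m).
\label{E}
\eeq
This is Eq.~(\ref{main}).

The pole does appear in the $\bar qq$ propagator. To leading order
$\bar qq=-\Sigma+\Sigma\pi^2/2F^2$, and the singular part of the propagator is
$(3\Sigma^2/2F^4)B/(1-\frac12VB)$. Since
$dB/ds\simeq[16\pi m(4m^2-s)]^{-1}$, we find at large distance $R$
\beq
G_\sigma(R)\simeq Z_\sigma\frac{e^{-m_\sigma R}}{4\pi R},\qquad
Z_\sigma\simeq\frac{96\pi}{49}\,
\frac{\Sigma^2(4m_\pi^2-m_\sigma^2)}{m_\pi^3}>0 .
\eeq
The relation $G_\sigma\propto G_\pi^2$ therefore fails at large $R$, however
small $m_q>0$ is.

We next compare with the other channels. For $I=2$ the leading kernel at
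threshold is $-2m^2/F^2$, which is repulsive. For $I=1$ the pions are in a P
wave, where $B$ is multiplied by $s-4m^2$ and the expansion is uniform at
threshold. Neither channel has a pole. The lowest singularity $m_\rho$ of the
transverse vector propagator is then the two-pion threshold, and
\beq
m_\pi<m_\sigma<2m_\pi=m_\rho .
\label{order}
\eeq
The inequality $m_\sigma<m_\rho$ holds a fortiori if $m_\rho$ is instead taken
to be the mass of the vector resonance.

The connected part of the $\sigma$ propagator is, up to normalization, the
propagator of $\bar q\tau^aq$. This operator is odd under $G$ parity and even
under the reflection of Euclidean time. A static pion is odd under both, so no
state of static pions couples to it. The connected diagram therefore decays at
a rate that stays nonzero as $m_q\to0$. It follows that the whole residue
$Z_\sigma$ comes from the disconnected diagram, which dominates by a factor
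growing exponentially with $R$.

The pole can also be followed to $T\ll m_\pi$ at a fixed quark mass.
Put $\gamma=(m^2-s/4)^{1/2}$. Up to terms of order $e^{-m/T}$, the periodic
images add to the four-dimensional loop the amount
\beq
\frac{T}{8\pi\sqrt s}\sum_{j\ne0}\frac{e^{-\gamma|j|/T}}{|j|}
=-\frac{T}{4\pi\sqrt s}\ln(1-e^{-\gamma/T}).
\eeq
At the pole, half of this equals the inverse vacuum amplitude
$(k\cot\delta_0+\gamma)/16\pi\sqrt s$ at $k=i\gamma$; the mixing with higher
waves is suppressed by powers of $T$. This gives
$k\cot\delta_0=-2T\ln[2\sinh(\gamma/2T)]$, the condition known in the
non-relativistic problem\cite{squeeze}. The physical scattering length
$a\simeq0.22/m_\pi$\cite{CGL} is positive, so there is a solution with
$E\simeq(T^2/m_\pi)\,e^{-1/aT}$. For heavier quarks the condition reduces, as
$T\to0$, to that for the bound $\sigma$ of Ref.~\citen{hadspec}.

\subsection{The $\kappa$ meson}

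We now add a strange quark of fixed mass. The static kaon is a massive
isodoublet, and chiral symmetry fixes its leading coupling to the pions through
the covariant derivative
$\partial_i+(i/4F^2)\,\tau\cdot(\pi\times\partial_i\pi)$.
This gives the Weinberg--Tomozawa amplitude\cite{WT} $(s-u)/2F^2$ for $I=1/2$,
which equals $V_\kappa=2m_Km/F^2$ at threshold. Other vertices and loops are
smaller by a power of $m$, up to logarithms.

The $\pi K$ loop $B_{\pi K}$ is (\ref{B}) with $2m$ replaced by $m_K+m$, and
there is no symmetry factor. The pole condition $V_\kappa B_{\pi K}=1$ thus has
the solution
\beq
\ln\frac{m_K}{m_K+m_\pi-m_\kappa}=\frac{4\pi F^2}{m_\pi}+O(\ln m_\pi).
\label{kappa}
\eeq
The scalar density $\bar sq$ couples to this state, since the soft-pion theorem
relates $\la0|\bar sq|\pi K\ra$ to $\la0|\bar s\gamma_5q|K\ra\ne0$.
The physical $\pi K$ loop requires sea quarks, so this state is not expected
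in a quenched calculation.

\section{The $\sigma$ meson in the critical region}

Near $T_c$ the ratio $m_\pi/F^2$ is not small, and a different argument is
needed. We shall show that $G_\sigma$ decays more slowly than any two-pion
continuum can.

\subsection{A correlation inequality}

Consider unit vectors $\phi_x=(\sigma_x,\pi^1_x,\pi^2_x,\pi^3_x)$ on a finite
lattice, with the weight
\beq
\exp\Big(J\sum_{\la xy\ra}\phi_x\cdot\phi_y+h\sum_x\sigma_x\Big),
\qquad J,h>0 .
\eeq
The field $h$ plays the role of $m_q$. We write $\pi=\pi^1$,
$\sigma(f)=\sum_xf_x\sigma_x$, $\delta\sigma=\sigma-\la\sigma\ra$,
$\la X;Y\ra=\la XY\ra-\la X\ra\la Y\ra$ and $\|X\|=\la X^4\ra^{1/4}$.

{\em For all $J$ and $h$, all $f,g\ge0$ and every real function $v$,}
\beq
\la\pi(f)\pi(g);h\sigma(v)\ra^2\le2N\,\la\sigma(f);\sigma(g)\ra,
\label{ineq}
\eeq
{\em where}
\beq
N=\|\sigma(f)\|\,\|\sigma(g)\|
\left(9\|h\,\delta\sigma(v)\|^2+2\|h\sigma(v^2)\|\right).
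\eeq

The proof has three steps. The first two use known
devices\cite{ginibre,KPV,DN}. The new ingredient is the insertion $X$ in the
third; the choice $X=1$ would give a bound of the Dunlop--Newman type.

(1)~Put $(\sigma,\pi^1)=r(\cos\theta,\sin\theta)$ and
$(\pi^2,\pi^3)=\sqrt{1-r^2}\,(\cos\chi,\sin\chi)$. For fixed $r$, the angles
form two independent ferromagnetic plane rotators, with partition functions
$Z_\theta$ and $Z_\chi$. Let $[\,\cdot\,]$ be the average at fixed $r$.

Ginibre's inequality\cite{ginibre} states that the variables
$\cos(\theta_x-\theta_y)$ and $\cos\theta_x$ have non-negative means and
covariances. Hence $[\sigma_x]$ increases with every $r_y$, and
$\partial^2\ln Z_\theta/\partial r_x\partial r_y\ge0$ for $x\ne y$.
The latter also holds for $Z_\chi$, because the change of variables reverses
both derivatives. This is the FKG condition\cite{FKG} for the distribution of
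$r$, under which increasing functions are positively correlated.
So $\la[\sigma(f)];[\sigma(g)]\ra\ge0$, that is,
\beq
\la\sigma(f);\sigma(g)\ra\ge
\big\la[\sigma(f)\sigma(g)]-[\sigma(f)][\sigma(g)]\big\ra .
\label{fkg}
\eeq

(2)~Take an independent copy $\theta'$ of $\theta$ with the same $r$, and let
$\la\,\cdot\,\ra$ include the average over it. The substitution
$\theta=\alpha+\beta$, $\theta'=\alpha-\beta$ preserves the normalized uniform
measure, and
\beq
\sigma'-\sigma&=&2r\sin\alpha\sin\beta,\nonumber\\
\sigma+\sigma'&=&2r\cos\alpha\cos\beta,\label{trig}\\
\pi+\pi'&=&2r\sin\alpha\cos\beta .\nonumber
\eeq
The weight of the two copies is
\beq
&&\exp\Big(2J\sum_{\la xy\ra}r_xr_y\cos(\alpha_x-\alpha_y)\cos(\beta_x-\beta_y)
+2h\sum_zr_z\cos\alpha_z\cos\beta_z\Big)\nonumber\\
&&\qquad=\sum_nw_n\Phi_n(\alpha)\Phi_n(\beta).
\eeq
Here every exponential has been expanded, $n$ lists the orders of the expansion
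on the bonds and the sites, $\Phi_n$ is a product of cosines, and $w_n\ge0$.

Define $S=\int d\alpha\,\Phi_n\sin\alpha_x\sin\alpha_y$ and
$C=\int d\alpha\,\Phi_n\cos\alpha_x\cos\alpha_y$. For a function $W$ of
$(x,y,r,n)$ put
\beq
{\cal E}(W)=\Big\la Z_\theta^{-2}\sum_{x,y}f_xg_yr_xr_y\sum_nw_nW\Big\ra .
\eeq
This functional is positive. Hence, for any real $X(r,n)$,
\beq
{\cal E}(SCX)^2\le{\cal E}(S^2)\,{\cal E}(C^2X^2).
\label{cs}
\eeq
By (\ref{trig}) and (\ref{fkg}),
\beq
{\cal E}(S^2)=\frac14\big\la(\sigma'-\sigma)(f)\,(\sigma'-\sigma)(g)\big\ra
\le\frac12\la\sigma(f);\sigma(g)\ra .
\label{SS}
\eeq

(3)~Choose
\beq
X=\sum_zv_z\big(n_z-h[\sigma_z]-h\la\sigma_z\ra\big),
\eeq
and let $\bar\sigma=(\sigma+\sigma')/2$. When the series is resummed, a factor
$n_z$ becomes $2h\bar\sigma_z$, and $n_zn_{z'}$ becomes
$4h^2\bar\sigma_z\bar\sigma_{z'}+2h\bar\sigma_z\delta_{zz'}$.
Thus $X$ becomes $Y=h(\sigma+\sigma'-[\sigma]-\la\sigma\ra)(v)$, and $X^2$
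becomes $Y^2+2h\bar\sigma(v^2)$. We obtain
\beq
{\cal E}(SCX)&=&\frac14\big\la(\pi+\pi')(f)\,(\pi+\pi')(g)\,Y\big\ra
\nonumber\\
&=&\frac12\la\pi(f)\pi(g)\,Y\ra=\frac12\la\pi(f)\pi(g);h\sigma(v)\ra .
\label{SC}
\eeq
The mixed terms $\pi\pi'$ vanish by the symmetry $\theta\to-\theta$. In the
last step the average of $\sigma'$ at fixed $r$ cancels $[\sigma]$. Similarly,
\beq
{\cal E}(C^2X^2)=\big\la\bar\sigma(f)\bar\sigma(g)
\big(Y^2+2h\bar\sigma(v^2)\big)\big\ra\le N .
\label{CC}
\eeq
To see the last bound, note that $\|\bar\sigma(f)\|\le\|\sigma(f)\|$ for any
$f$, and that $Y=h(\delta\sigma+\delta\sigma'-[\delta\sigma])(v)$.
The triangle and Jensen inequalities give $\|Y\|\le3\|h\,\delta\sigma(v)\|$,
and H\"older's inequality gives (\ref{CC}).
Inserting (\ref{SS}), (\ref{SC}) and (\ref{CC}) into (\ref{cs}) proves
(\ref{ineq}).

Inequality (\ref{ineq}) involves only smeared fields, and it is unchanged by
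$\phi\to\lambda\phi$, $h\to h/\lambda$. It therefore holds in the same form in
the scaling limit, where we now apply it.

\subsection{Existence of the pole}

Let $f$ have a fixed compact support, and let $g$ be its translate by $R$ along
the first axis. We write $G_\pi(R)=\la\pi(f)\pi(g)\ra$ and
$G_\sigma(R)=\la\sigma(f);\sigma(g)\ra$; the smearing affects only the
constants in their asymptotic forms.

Insert complete sets of states on both sides of a point $z=(z_1,z_\perp)$.
If $z_1$ and $R-z_1$ are large compared with $1/m$, only the one-pion states
survive, and their transverse momenta tend to zero. The matrix element of
$h\sigma$ between them is then fixed by the Feynman--Hellmann theorem.
With $\zeta=\partial\ln m/\partial\ln h$, this gives
\beq
\la\pi(f)\pi(g);h\sigma_z\ra\simeq-\zeta m\,G_\pi(R)\,p(z),
\label{three}
\eeq
where $p$ is the normalized Gaussian in $z_\perp$ with variance
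$z_1(R-z_1)/mR$ in each direction. We assume $\zeta\ne0$, i.e., that the pion
has a nonzero sigma term. It equals $1/2$ in the Goldstone regime and about
$0.40$ at $T_c$\cite{engels}.

We take
\beq
v(z)=\frac{1}{mz_1}\exp\left(-\frac{mz_\perp^2}{2z_1}\right)
\quad\mbox{for}\quad \frac1m\le z_1\le\frac R2,
\eeq
and $v=0$ elsewhere. This choice is modelled on the weights used to detect a
random path in noise and to study directed polymers\cite{trail}.
Since $\int d^2z_\perp\,v\,p=R/[mz_1(2R-z_1)]$, we find for $R\to\infty$
\beq
\la\pi(f)\pi(g);h\sigma(v)\ra
=-\frac{\zeta}{2}\,G_\pi(R)\ln(mR)\,[1+o(1)] .
\eeq

On the other hand, $\int v^2=(\pi/m^3)\ln(mR/2)$, and the integrals of the
higher even powers of $v$ stay bounded. Connected correlation functions are
integrable in a massive theory. The variance of $\sigma(v)$ is therefore
$O(\ln mR)$ and its fourth cumulant is $O(1)$, so that
$\|\delta\sigma(v)\|^2=O(\ln mR)$. In the same way
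$\|\sigma(v^2)\|\le\la\sigma\ra\int v^2+O(1)$. Thus $N=O(\ln mR)$, and
(\ref{ineq}) gives
\beq
G_\sigma(R)\ge c\,\zeta^2\,G_\pi(R)^2\,\ln(mR)
\label{log}
\eeq
for large $R$, with a constant $c>0$. This exceeds the Dunlop--Newman bound by
an unbounded factor.

No continuum can supply this factor. By (\ref{thr}), the form factor behaves
near threshold either as $\epsilon^k$ or as $\epsilon^k/\ln\epsilon$, where
$\epsilon=s-4m^2$ and $k$ is an integer. The continuum spectral density is
proportional to $|\Gamma|^2/\sqrt s$ and must be locally integrable, so
$k\ge0$. The density is therefore bounded at threshold, and its contribution
to $G_\sigma$ is at most of order
\beq
\int_{4m^2}^\infty ds\,\frac{e^{-\sqrt sR}}{R}
=O\left(\frac{e^{-2mR}}{R^2}\right)=O\big(G_\pi(R)^2\big).
\eeq
Comparison with (\ref{log}) shows that the spectral function contains a delta
function at some $m_\sigma\le2m_\pi$.

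If $m_\sigma=2m_\pi$ exactly, the state cannot couple to two pions, since it
would give a pole of ${\cal M}$ at threshold and violate the unitarity bound
$|{\cal M}|\le16\sqrt s$. This establishes result (3). We have not excluded
this exceptional case, but it imposes two conditions on the single scaling
variable.

The argument does not fix the binding energy, but (\ref{E}) offers an estimate.
Define $Q=m_q|\la\bar qq\ra|/Tm_\pi^3$ at the actual quark mass; in the O(4)
model $Q=h\la\sigma\ra/m_\pi^3$. From (\ref{mass}) and
$\la n_0\ra=1-3\Delta/2F^2$ we have $Q=F^2/m+1/2\pi$ at one loop, and hence
\beq
\frac{m_\sigma}{m_\pi}\simeq2-4\exp\left(-\frac{32\pi Q}{7}+\frac47\right).
\label{Q}
\eeq
The critical amplitudes measured in Ref.~\citen{engels} give
$Q=0.721\times0.838^3\simeq0.424$ at $T_c$, and so $m_\sigma/m_\pi\simeq1.98$.
The value measured there is $1.99(1)$. Using (\ref{Q}) at $T_c$ is an
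extrapolation, with the expansion parameter $1/4\pi Q\simeq0.19$, but it
suggests why the measured ratio is so close to 2.

\section{Summary and concluding remarks}

We have shown that, at any temperature $0<T<T_c$ and for light enough quarks,
the lowest state of the $\sigma$ channel is a stable particle of the screening
spectrum. The three features suggested by the simulation reported in
Ref.~\citen{kuni} thus follow there from chiral symmetry and unitarity: the
$\sigma$ exists, it obeys $m_\pi<m_\sigma<m_\rho$, and it is carried by the
disconnected diagram. Its mass is given by (\ref{main}), which replaces the
expected relation $m_\sigma=2m_\pi$. The $\kappa$ exists in the same sense,
with the mass (\ref{kappa}).

In the O(4) critical region the existence of the pole follows from the
inequality (\ref{ineq}). That inequality is rigorous; its application to QCD
uses universality, the particle structure assumed in \S1 and $\zeta\ne0$.
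There is then no temperature in this region at which the $\sigma$ pole
disappears into the continuum. On the cold side it is a weakly bound pair of
pions, and on the hot side it is the fluctuation of the order parameter that
becomes degenerate with the pion.

These statements concern Euclidean propagators at $T>0$. They do not determine
the resonance poles at $T=0$ or the real-time spectral function.
The binding energy and the residue are exponentially small near the chiral
limit, and the pole dominates only at distances beyond $(2m_\pi-m_\sigma)^{-1}$.
A numerical test is therefore easiest close to $T_c$, where
(\ref{Q}) relates $m_\sigma$ to the condensate and the pion screening mass
with no free parameter.

\end{document}
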